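\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,stmaryrd,framed,xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\opt}{\mathsf{opt}}
\DeclareMathOperator{\mono}{\mathsf{mono}}
\DeclareMathOperator{\barr}{\mathsf{bar}}
\DeclareMathOperator{\cost}{\mathsf{cost}}
\DeclareMathOperator{\exc}{\mathsf{exc}}
\DeclareMathOperator{\enc}{\mathsf{enc}}
\DeclareMathOperator{\dec}{\mathsf{dec}}
\DeclareMathOperator{\tg}{\mathsf{tag}}
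\newcommand{\sss}{\mathsf{start}}
\newcommand{\ttt}{\mathsf{end}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\reco}{\leftrightsquigarrow}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kCol}{\textsc{$k$-Coloring Reconfiguration}\xspace}
\newcommand{\MMk}{\textsc{Maxmin $k$-Cut Reconfiguration}\xspace}

\title{Sharp Inapproximability of Maxmin $k$-Cut Reconfiguration:\\
The Optimal Constant Is $8/27$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MMk, one $k$-coloring of a graph must be turned into another, one vertex at a
time, so that the smallest fraction of bichromatic edges seen on the way is as large
as possible. Hirahara and Ohsaka (ICALP 2025) placed the optimal approximation factor
between $1-\frac2k$ and $1-\frac{\eps_0}{k}$ for a tiny constant $\eps_0>0$.
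In this paper, we show that it equals
\[ 1-\frac{8}{27k}\pm o\Bigl(\frac1k\Bigr). \]
Specifically, for every $\eps>0$ and all large $k$, it is $\mathsf{PSPACE}$-hard to
tell whether two proper $k$-colorings are connected through \emph{proper}
$k$-colorings, or every transformation between them at some point makes more than a
$(\frac{8}{27}-\eps)\frac1k$-fraction of the edges monochromatic. Conversely, a
deterministic polynomial-time algorithm attains the factor
$1-\frac{8}{27k}-O(k^{-6/5})$ on all multigraphs.

The hardness proof decodes each color class separately, by means of a smooth
two-prover game. The algorithm rests on a recoloring schedule in which a vertex waits
for the later of two random times, one for its old color and one for its new color.
\end{abstract}

\tableofcontents

%======================================================================
\section{Introduction}

A \emph{reconfiguration problem} asks whether two solutions of a combinatorial problem
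are linked by a chain of small changes that never leaves the set of solutions
\cite{IDH11}. Such a chain is called a \emph{reconfiguration sequence}. It may have to
be exponentially long, and many reconfiguration problems, such as that of
\textsc{3-SAT} \cite{GKMP09}, are $\mathsf{PSPACE}$-complete. The surveys
\cite{Heu13,Nis18} give an account of the area.

\subsection{\kCol and Its Approximate Version}

In \kCol, the solutions are the proper $k$-colorings of a graph and a step recolors one
vertex. The problem is in $\mathsf P$ for $k\le3$ \cite{CHJ11} and
$\mathsf{PSPACE}$-complete for $k\ge4$ \cite{BC09}. Its approximate version admits
improper colorings and scores a sequence by its worst member.

\begin{framed}
\noindent\MMk\\[2pt]
\begin{tabular}{@{}ll}
\textbf{Input:} & a graph $G$ with two $k$-colorings $f_\sss$ and $f_\ttt$.\\
\textbf{Output:} & a sequence of single-vertex recolorings leading from $f_\sss$ to $f_\ttt$.\\
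\textbf{Goal:} & make the least fraction of bichromatic edges in the sequence as large as possible.
\end{tabular}
\end{framed}

The best bounds known to us are due to Hirahara and Ohsaka \cite{HO25a}. They gave a
$(1-\frac2k)$-factor approximation algorithm for simple graphs, and they proved that a
$(1-\frac{\eps_0}k)$-factor approximation is $\mathsf{PSPACE}$-hard on multigraphs.
The constant $\eps_0$ obtained from their proof is below $10^{-9}$. Their reduction
also has imperfect completeness, so it says nothing about \textsc{Yes} instances of
\kCol. Two questions thus remain. What is the constant in $1-\Theta(\frac1k)$? Does
the hardness persist when a sequence of proper colorings is promised to exist?

\subsection{Our Results}

We answer both questions. The constant is $\frac8{27}$, with or without the promise.
We begin with the hardness result.

\begin{theorem}[informal; see Theorem~\ref{thm:hard}]\label{thm:intro-hard}
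For every $\eps>0$ and every sufficiently large $k$, given a graph and two proper
$k$-colorings $f_\sss,f_\ttt$, the following cases are $\mathsf{PSPACE}$-hard to tell
apart.
\begin{itemize}
\item \textup{(Completeness)} Some reconfiguration sequence from $f_\sss$ to $f_\ttt$
uses proper $k$-colorings only.
\item \textup{(Soundness)} In every reconfiguration sequence from $f_\sss$ to $f_\ttt$,
the fraction of monochromatic edges exceeds $(\frac8{27}-\eps)\frac1k$ at some point.
\end{itemize}
This holds even for simple regular graphs of degree $k^{O(1)}$.
\end{theorem}

The next theorem shows that $\frac8{27}$ cannot be increased.

\begin{theorem}[informal; see Theorem~\ref{thm:alg}]\label{thm:intro-alg}
For every fixed $k\ge2$, \MMk on multigraphs can be approximated within a factor of
$1-\frac8{27k}-O(k^{-6/5})$ in deterministic polynomial time.
\end{theorem}

So, for large $k$, the problem passes directly from $\mathsf P$ to
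$\mathsf{PSPACE}$-hardness within a window of width $o(\frac1k)$ around the factor
$1-\frac8{27k}$. The proofs also settle an extremal question. Any two proper
$k$-colorings of any graph can be joined while at most a
$(\frac8{27}+o(1))\frac1k$-fraction of the edges is monochromatic, and this constant
is best possible.

Both theorems concern large $k$. We do not determine the second-order term, nor the
exact threshold for any individual $k$. For small $k$, we note that on simple graphs
the factor $(1-\frac1k-\eps)^2$ of \cite{HO25a} can be raised to $1-\frac1k-\eps$ for
every $k\ge2$ (Proposition~\ref{prp:simple}).

\subsection{Organization}
Sections~\ref{sec:ov-hard} and~\ref{sec:ov-alg} explain the ideas behind
Theorems~\ref{thm:intro-hard} and~\ref{thm:intro-alg}. They are informal, and no proof
depends on them. Section~\ref{sec:related} discusses related work, and
Section~\ref{sec:pre} collects definitions and the results we cite.
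Section~\ref{sec:hard} proves the hardness result and Section~\ref{sec:alg} presents
the algorithm. Appendix~\ref{app} contains a routine degree reduction.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$ and $z_+=\max\{z,0\}$. The indicator of a statement $P$ is
$\iv P$. Distances between strings are relative Hamming distances. Elements of finite
sets are drawn uniformly unless a distribution is named. Ties are always broken by a
fixed order.

%======================================================================
\section{Proof Overview of $\mathsf{PSPACE}$-hardness of Approximation}\label{sec:ov-hard}

\subsection{Where the Constant Comes From}
Consider the graph of the stripe test of \cite{HO25a}. Its vertex set is the grid
$[k]^2$, and two points are adjacent if they share neither a row nor a column. We want
to pass from the coloring by rows to the coloring by columns. Give a full line mass
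$1$. A color class of mass $m$, made of pieces of lines with masses $a_1,a_2,\dots$,
spans about an $(m^2-\sum_ia_i^2)/k^2$-fraction of the edges. With $\theta=\frac23$,
we have
\[ m^2-\sum_ia_i^2\ \ge\ 2\theta\bigl(m-\theta-(\max_ia_i-\theta)_+\bigr). \]
Suppose that $\xi_Ak$ classes contain a row piece of mass above $\theta$, and that
$\xi_Bk$ other classes contain such a column piece. A random point has independent row
and column, so these pieces cover at most a $(\xi_A+\xi_B-\xi_A\xi_B)$-fraction of the
grid. Summing over the classes, the fraction of monochromatic edges is at least about
\begin{equation}\label{eq:saddle}
\frac1k\Bigl(\frac8{27}+\frac43\Bigl(\xi_A-\frac13\Bigr)\Bigl(\xi_B-\frac13\Bigr)\Bigr).
\end{equation}
During a reconfiguration, $\xi_A$ moves from $1$ to $0$ in tiny steps. When it crosses
$\frac13$, the second term vanishes, whatever $\xi_B$ is.

\subsection{Why Local Gadgets Are Not Enough}
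The reduction of \cite{HO25a} places one grid on each vertex of a \textsc{2-Cut}
instance. These grids can be switched one after another, so the barrier
\eqref{eq:saddle} is never paid on the whole graph. We need the \emph{entire} graph of
a \textsc{No} instance to act as a single grid. In a \textsc{Yes} instance, the same
construction must allow a passage at no cost.

\subsection{Our Reduction}
We reduce from \textsc{3-SAT Reconfiguration}. Call a pair $\omega=(s_1,s_2)$ of equal
or adjacent satisfying assignments a \emph{witness}. Each witness gives a proper
coloring $f_\omega$ of our graph with colors in $[M]^3$, where $M^3\approx k$.

\paragraph{Completeness.}
The first coordinate of $f_\omega$ depends only on $s_1$, and the second only on $s_2$.
If two witnesses share a component, we can therefore move between their colorings in
$M$ rounds, each involving only $M^2$ colors. With $M^2=o(k)$ spare colors, no edge
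ever becomes monochromatic.

\paragraph{Soundness.}
In a \textsc{No} instance, the witnesses reachable from the start play the role of
rows, and all other witnesses play the role of columns. A vertex of our graph contains
a hash function $h$ and, \emph{for each hash value separately}, a question of a
two-prover game and a random coloring of its answers. The coloring $f_\omega$ looks
only at the question filed under $h(\omega)$. Witnesses of different kinds rarely
collide under $h$, so they look at independent data. This gives the independence
behind \eqref{eq:saddle}, although the game itself is far from an expander.

An arbitrary color class is decoded into a measure on witnesses. For this to work, the
decoded witness must predict the hash value and must also be independent of $h$. We
obtain both properties by reading $h$ from a coordinate of the question that is erased
in the second prover's view (Lemma~\ref{lem:decode}). A step of a reconfiguration
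changes only two classes, so $\xi_A$ again moves slowly.

%======================================================================
\section{Proof Overview of Approximation Algorithm}\label{sec:ov-alg}

Let $f$ and $g$ be proper. Renaming the colors of $f$ costs only $O(k^{-2})$. After a
suitable renaming, there are at most $\frac2k|E|$ ordered adjacent pairs $(u,v)$ with
$g(u)=f(v)$. Give each \emph{color} $\alpha$ a uniform time $t_\alpha\in[0,1]$, and
switch $v$ from $f(v)$ to $g(v)$ at time $\max\{t_{f(v)},t_{g(v)}\}$. A pair as above
is in conflict at time $x$ only if $t_{f(u)},t_{g(u)}\le x<t_{g(v)}$. The expected
fraction of monochromatic edges at time $x$ is thus at most
\[ \tfrac2k\cdot x^2(1-x)\le\tfrac8{27k}. \]
To control all times at once we need concentration, which fails if a few colors carry
much of the weight. We park the vertices of those colors on $o(k)$ extra colors, and we
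show that each extra color can be simulated at cost $O(k^{-2})$.

This proves that a good sequence exists. To find one, we contract vertices with the
same pair $(f(v),g(v))$ and solve the resulting instance of constant size exactly.

%======================================================================
\section{Related Work}\label{sec:related}

\subsection{Approximability of \textsc{Max $k$-Cut}}
Frieze and Jerrum \cite{FJ97} approximate \textsc{Max $k$-Cut} within
$1-\frac1k+\Theta(\frac{\ln k}{k^2})$. Guruswami and Sinop \cite{GS13} derived hardness
of the same form from the 2-to-1 conjecture. See \cite{NZ23} for the unconditional
version and \cite{Ni26} for recent bounds at small $k$. The constant in front of
$\frac1k$ is therefore $1$ for \textsc{Max $k$-Cut}, against $\frac8{27}$ for its
reconfiguration version.

\subsection{Approximability of Reconfiguration Problems}
The $\mathsf{PSPACE}$-hardness of approximate reconfiguration was hypothesized by
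Ohsaka \cite{Ohs23} and proved in \cite{HO24,GKMRW}. For \textsc{Maxmin 2-CSP
Reconfiguration}, the factor $\frac12-\eps$ is achievable \cite{GKMRW}, and Hirahara and
Ohsaka \cite{HO26} recently showed that $\frac12+\eps$ is $\mathsf{PSPACE}$-hard over
large alphabets. They also showed that the optimal factor for \textsc{Maxmin E$k$-SAT
Reconfiguration} is $1-\Theta(\frac1k)$ \cite{HO25b}. Our proof uses none of these
hardness results.

\subsection{Origins of the Techniques}
Applying a PCP of proximity to several encoded copies of a configuration, changed one
at a time, is an idea from \cite{HO24,GKMRW}. Our game is a variant of the repetition
with ``confuse'' and ``compare'' rounds of Feige and Kilian \cite{FK00} (see also
\cite{DR06}), made smooth in the sense of Khot \cite{Kho02}. The potential argument in
its analysis is in the spirit of \cite{FK00}, and its guarantee resembles that of
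decodable PCPs \cite{MR10,DH13}. Joining inconsistent answers by an edge goes back to
\cite{FGLSS96}. Vertices that color the labels of a game are standard in the hardness
of coloring \cite{DMR09,GS13}. From \cite{HO25a} we take the grid graph, the initial
local search of the algorithm, and the route through a random coloring in
Section~\ref{sec:simple}.

%======================================================================
\section{Preliminaries}\label{sec:pre}

\subsection{\MMk}
Graphs are undirected and loopless. They may have parallel edges unless called simple.
A \emph{$k$-coloring} of $G=(V,E)$ is any map $f\colon V\to[k]$. Let $\mono_G(f)$ be the
fraction of edges whose endpoints have the same color, and let
$\val_G(f)=1-\mono_G(f)$. In a \emph{reconfiguration sequence} $\cF$, consecutive
colorings differ in at most one vertex. We put $\val_G(\cF)=\min_{f\in\cF}\val_G(f)$
and write $\opt_G(f_\sss\reco f_\ttt)$ for the largest value of a sequence from
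$f_\sss$ to $f_\ttt$. The promise problem \textsc{Gap$_{c,s}$ $k$-Cut Reconfiguration}
asks whether this optimum is at least $c$ or less than $s$. The number $k$ is a
constant and is not part of the input.

A \emph{fractional $k$-coloring} is a tuple $\mathbf S=(S_1,\dots,S_k)$ of functions
$V\to[0,1]$ that sum to $1$ pointwise. Define $\mono_G(\mathbf S)$ as the average of
$\sum_\alpha S_\alpha(x)S_\alpha(x')$ over the edges $xx'$. An ordinary coloring is
identified with the indicators of its classes. In a \emph{fractional reconfiguration
sequence}, consecutive members differ in at most two of the $k$ functions.

\subsection{Some Known Results}

\begin{theorem}[\cite{GKMP09}]\label{thm:sat}
Given a 3-CNF formula $\varphi$ and satisfying assignments $s_\sss,s_\ttt$, it is
$\mathsf{PSPACE}$-complete to decide whether they are connected by single-variable
flips through satisfying assignments.
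\end{theorem}

\begin{theorem}[PCP of proximity \cite{BGHSV06,DR06}; this form is from \cite{Din07}]\label{thm:pcpp}
There are constants $q_0\in\mathbb N$ and $\rho>0$ and a polynomial-time algorithm that
maps a satisfiable circuit $C$ on a variable set $X$ to a list $\Psi$ of constraints,
each on at most $q_0$ Boolean variables from a set $X\cup Y$, such that:
\begin{itemize}
\item every input accepted by $C$ can be extended, in polynomial time, to an assignment
satisfying all of $\Psi$;
\item an assignment whose restriction to $X$ has distance $\delta$ from the set of
accepted inputs violates at least a $\rho\delta$-fraction of $\Psi$.
\end{itemize}
\end{theorem}

\begin{theorem}[Bounded differences \cite{McD89}]\label{thm:mcd}
Let $Y$ be a function of independent random variables such that changing the $i$th
variable changes $Y$ by at most $d_i$. Then
$\Pr[Y\ge\E Y+\delta]\le\exp(-2\delta^2/\sum_id_i^2)$ for every $\delta>0$.
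\end{theorem}

%======================================================================
\section{$\mathsf{PSPACE}$-hardness of $\bigl(1-\frac{8/27-\eps}{k}\bigr)$-factor
Approximation}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every $\eps\in(0,\frac8{27})$ there is $k_0$ such that for every $k\ge k_0$,
\textsc{Gap$_{1,\,1-(8/27-\eps)/k}$ $k$-Cut Reconfiguration} is
$\mathsf{PSPACE}$-hard. This holds even if the graph is simple and regular of degree
$k^{O(1)}$ and both given colorings are proper.
\end{theorem}

\subsection{Outline of the Proof of Theorem~\ref{thm:hard}}

The main work is the following reduction to multigraphs.

\begin{lemma}\label{lem:main}
Let $\eta\le\frac18$ be the reciprocal of a positive integer, and let $k$ be
sufficiently large in terms of $\eta$. From an instance $(\varphi,s_\sss,s_\ttt)$ of
Theorem~\ref{thm:sat}, one can compute in polynomial time a multigraph $H$ without
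isolated vertices and proper $k$-colorings $f_\sss,f_\ttt$ of $H$ such that:
\begin{itemize}
\item if $s_\sss$ and $s_\ttt$ are connected, then $\opt_H(f_\sss\reco f_\ttt)=1$;
\item otherwise, every fractional reconfiguration sequence from $f_\sss$ to $f_\ttt$
has a member $\mathbf S$ with $\mono_H(\mathbf S)\ge(\frac8{27}-27\eta)\frac1k$.
\end{itemize}
\end{lemma}

Large degrees and parallel edges are removed by the next lemma, which is proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:sparse}
From a multigraph $H$ without isolated vertices, one can compute in polynomial time a
simple regular graph $G$ of degree $k^{O(1)}$ and a surjection
$\mathrm{pr}\colon V(G)\to V(H)$ that maps edges to edges, with the following property.
For a $k$-coloring $f$ of $G$, let $S^f_\alpha(x)$ be the fraction of
$\mathrm{pr}^{-1}(x)$ colored $\alpha$. Then
$|\mono_G(f)-\mono_H(\mathbf S^f)|\le3k^{-2}$.
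\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $\eta\le\eps/30$, apply both lemmas, and output
$(G,\,f_\sss\circ\mathrm{pr},\,f_\ttt\circ\mathrm{pr})$. A sequence of proper colorings
of $H$ lifts to $G$: when $x$ is recolored, recolor the independent set
$\mathrm{pr}^{-1}(x)$ one vertex at a time. Conversely, $f\mapsto\mathbf S^f$ turns a
reconfiguration sequence of $G$ into a fractional one of $H$. In the disconnected case,
some member therefore has
$\mono_G(f)\ge(\frac8{27}-27\eta)\frac1k-\frac3{k^2}>(\frac8{27}-\eps)\frac1k$
for large $k$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:main}. We choose parameters in the
following order.
\begin{enumerate}
\item Put $\theta=\frac23$ and $\beta=\eta^3$. Choose $d$ with $2(\frac34)^d\le\eta$,
and put $q=q_0+2d$.
\item Choose $t$ so large that $\zeta:=(\beta t)^{-1/2}\le\eta^2/2$ and
Lemma~\ref{lem:decode} below holds. Put $R=2^{qt+2d}$.
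\item Let $M$ be the largest integer with $M^3+M^2\le k$, and put $K=M^3$. We assume
that $k$ is so large that $R^2/M\le\eta$ and $k\le2K$.
\end{enumerate}
Until the end of Section~\ref{sec:together}, $O(\cdot)$ and $o(\cdot)$ refer to
$k\to\infty$ with $\eta$ fixed, uniformly over formulas and colorings. For example,
$k/K=1+o(1)$.

\subsection{A Smooth Decodable Game}\label{sec:game}

\paragraph{Witnesses and hashes.}
Let $\varphi$ have $n$ variables. A \emph{witness} is a pair $\omega=(s_1,s_2)$ of
satisfying assignments that differ in at most one variable. Put
$\omega_\sss=(s_\sss,s_\sss)$ and $\omega_\ttt=(s_\ttt,s_\ttt)$. Fix an explicit linear
code $\enc\colon\{0,1\}^n\to\{0,1\}^N$ of distance at least $\frac14$, with
$N=n^{O(1)}$. Apply Theorem~\ref{thm:pcpp} to a circuit that accepts exactly the
strings $(\enc(s_1),\enc(s_2))$ for witnesses $(s_1,s_2)$. This gives a list $\Psi$ of
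constraints on $X\cup Y$. For each witness $\omega$, fix an extension $F_\omega$ of its
encoding that satisfies $\Psi$.

A \emph{hash} is a tuple $h\in[N]^d$. It reads these $d$ positions in each half of $X$.
On an assignment $F$ it returns a \emph{tag}
$h(F)=(\tau_1,\tau_2)\in\{0,1\}^d\times\{0,1\}^d$. Write $h(\omega)=h(F_\omega)$, and
note that its $i$th component depends only on $s_i$. For tags, write $\tau\sim\tau'$ if
$\tau_1=\tau_1'$ or $\tau_2=\tau_2'$. By the choice of $d$,
\begin{equation}\label{eq:hash}
\Pr_h[h(\omega)\sim h(\omega')]\le\eta
\quad\text{whenever $\omega$ and $\omega'$ differ in both components.}
\end{equation}

\paragraph{Questions, answers, and views.}
An \emph{atom} is a pair $e=(\psi,h)\in\cE:=\Psi\times[N]^d$. Its variables are those
read by $\psi$ or $h$, and there are at most $q$ of them. A \emph{question} is a tuple
$u=(e_1,\dots,e_t)\in\cE^t$, and we write $e_j=(\psi_j,h_j)$. An \emph{answer} to $u$ is
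a tuple $a=(a_1,\dots,a_t)$, where $a_j$ is an assignment to the variables of $e_j$ that
satisfies $\psi_j$. Let $\Sigma(u)$ be the set of answers, so that
$|\Sigma(u)|\le2^{qt}$. Put $\tg(u,j,a)=h_j(a_j)$. The \emph{honest answer}
$a_\omega(u)$ consists of the restrictions of $F_\omega$.

A random \emph{view} $w$ of $u$ has independent coordinates
\[
w_j=\begin{cases}
e_j&\text{with probability }1-2\beta,\\
\text{a uniformly random variable of }e_j&\text{with probability }\beta,\\
*&\text{with probability }\beta.
\end{cases}
\]
The \emph{reply} $a|_w$ lists, in these three cases respectively, all of $a_j$, the value
that $a_j$ gives to the variable, or nothing. Two distinct answers $a,a'\in\Sigma(u)$
differ in some coordinate, so
\begin{equation}\label{eq:smooth}
\Pr\bigl[a|_w=a'|_w\bigm|u\bigr]\le2\beta.
\end{equation}

Let $\cD$ be the distribution of $(u,w)$ for a uniform question $u$. Let $\cD^*$ be the
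distribution of $(u,w,j)$, where $u$ and $j\in[t]$ are uniform and $w$ is a view of $u$
conditioned on $w_j=*$. Then
\begin{equation}\label{eq:density}
\cD^*(u,w,j)=\cD(u,w)\cdot\frac{\iv{w_j=*}}{\beta t}.
\end{equation}
Under $\cD^*$, \emph{the atom $e_j$ is uniform and independent of $(w,j)$}. For fixed
$u$ and fixed $\gamma_1,\dots,\gamma_t\in[0,1]$, a variance computation gives
\begin{equation}\label{eq:sample}
\E_{w\sim\cD(\cdot\mid u)}\Bigl|\frac1{\beta t}\sum_{j:\,w_j=*}\gamma_j
-\frac1t\sum_j\gamma_j\Bigr|\le\zeta.
\end{equation}
The same bound holds with ``$w_j$ is a variable'' in place of ``$w_j=*$''.

\paragraph{Tables.}
A \emph{table} $b$ assigns to each view $w$ either a reply or the symbol $\bot$. The
\emph{honest table} $b_\omega$ replies according to $F_\omega$. Given $b$, call
$a\in\Sigma(u)$ \emph{popular} if $\Pr_\cD[a|_w=b(w)\mid u]\ge\eta$. Let $\Lambda(u)$ be
the set of popular answers. We have
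\begin{equation}\label{eq:list}
|\Lambda(u)|<2/\eta.
\end{equation}
Indeed, given $2/\eta$ popular answers, inclusion--exclusion and \eqref{eq:smooth} show
that one of them would match $b(w)$ with probability at least
$2-(2/\eta)^2\beta=2-4\eta>1$.

Let $a^b(u,w)$ be the first popular answer $a$ with $a|_w=b(w)$. It is undefined if
there is none, and in particular if $b(w)=\bot$. The next lemma says that its tag at an
erased coordinate is explained by a witness chosen without seeing that coordinate. It is
proved in Section~\ref{sec:decode}.

\begin{lemma}\label{lem:decode}
Let $t$ be sufficiently large in terms of $\eta$ and $d$. For every table $b$ there is a
map $\dec_b$ from pairs $(w,j)$ with $w_j=*$ to witnesses such that
\[
\Pr_{\cD^*}\bigl[a^b(u,w)\text{ is defined and }
\tg(u,j,a^b(u,w))\ne h_j(\dec_b(w,j))\bigr]\le\eta.
\]
If $b=b_\omega$, then $\dec_b$ is constantly $\omega$.
\end{lemma}

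\subsection{The Reduction and Its Completeness}

\paragraph{Vertices.}
Identify each $\Sigma(u)$ with a subset of $[R]$. A vertex $x$ of $H$ consists of
\begin{itemize}
\item a hash $h$ and two functions $\pi_1,\pi_2\colon\{0,1\}^d\to[M]$;
\item for every tag $\tau$, a \emph{block} $(u_\tau,j_\tau,z_\tau)$, where
$j_\tau\in[t]$, $u_\tau$ is a question whose $j_\tau$th atom has hash $h$, and
$z_\tau\colon[R]\to[M]$.
\end{itemize}
For a uniform vertex, $h$ is uniform. Given $h$, the blocks and the values of
$\pi_1,\pi_2$ are all independent. Each pair $(u_\tau,j_\tau)$ is uniform on
$\cE^t\times[t]$.

A \emph{label} is a triple $\sigma=(u,j,a)$ with $a\in\Sigma(u)$. Let $\tau=\tg(\sigma)$.
We say that $x$ \emph{holds} $\sigma$ if $(u_\tau,j_\tau)=(u,j)$. In that case $x$ gives
$\sigma$ the \emph{color}
\[ c_x(\sigma)=\bigl(\pi_1(\tau_1),\,\pi_2(\tau_2),\,z_\tau(a)\bigr)\in[M]^3. \]
The following facts are immediate.

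\begin{observation}\label{obs}
A vertex holds at most $R$ labels. A uniform vertex holds a given label with probability
$\mu:=1/(t|\cE|^t)$. Conditioned on $h$ and all $(u_\tau,j_\tau)$, the color of each held
label is uniform in $[M]^3$, and its third coordinate is independent of the colors of all
other held labels. Hence, for any $c,c'\in[M]^3$, the expected number of ordered pairs of
distinct held labels with colors $(c,c')$ is at most $R^2/(KM)$.
\end{observation}

\paragraph{Edges.}
For labels $\sigma=(u,j,a)$ and $\sigma'=(u',j',a')$, put
\[
\Gamma(\sigma,\sigma')=\sum_w\frac{\cD(w\mid u)\,\cD(w\mid u')}{\cD(w)}\,
\iv{a|_w\ne a'|_w},
\]
where $w$ ranges over the common views of $u$ and $u'$. By Bayes' rule,
$\Gamma\le|\cE|^t$. Moreover, for any function $\phi$ from labels to $[0,1]$,
\begin{equation}\label{eq:form}
\begin{aligned}
&\mu^2\sum_{\sigma,\sigma'}\phi(\sigma)\phi(\sigma')\Gamma(\sigma,\sigma')
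=\E_{w\sim\cD}\Bigl[\Bigl(\sum_rP_w(r)\Bigr)^2-\sum_rP_w(r)^2\Bigr],\\
&\text{where }P_w(r)=\E_{u\sim\cD(\cdot\mid w),\ j\in[t]}\
\sum_{a\in\Sigma(u):\,a|_w=r}\phi(u,j,a).
\end{aligned}
\end{equation}
Taking $\phi\equiv1$ gives $\mu^2\sum_{\sigma,\sigma'}\Gamma(\sigma,\sigma')\le R^2$.

A \emph{collision} of vertices $x,x'$ is a pair $(\sigma,\sigma')$ such that $x$ holds
$\sigma$, $x'$ holds $\sigma'$, and $c_x(\sigma)=c_{x'}(\sigma')$. Define the symmetric
weight
\[
W(x,x')=\begin{cases}
1&\text{if there is no collision},\\
\Gamma(\sigma,\sigma')&\text{if $(\sigma,\sigma')$ is the only collision},\\
0&\text{otherwise}.
\end{cases}
\]
The graph $H$ has $\lfloor k^2W(x,x')\rfloor$ parallel edges between $x$ and $x'$. All
parameters are constants, so $H$ is computable in polynomial time. A fixed vertex has a
collision with at most an $R^2/K$-fraction of the vertices, so no vertex is isolated.
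For independent uniform $x,x'$ we also have
\begin{equation}\label{eq:total}
\E W(x,x')\le1+\frac{\mu^2}K\sum_{\sigma,\sigma'}\Gamma(\sigma,\sigma')\le1+\frac{R^2}K.
\end{equation}

\paragraph{Colorings.}
Regard $[M]^3$ as a subset of $[k]$. This leaves at least $M^2$ \emph{spare} colors. For a
witness $\omega$, the vertex $x$ holds the label
\[ \sigma_\omega(x)=(u_\tau,j_\tau,a_\omega(u_\tau)),\qquad\text{where }\tau=h(\omega). \]
Define $f_\omega(x)=c_x(\sigma_\omega(x))$, and put $f_\sss=f_{\omega_\sss}$ and
$f_\ttt=f_{\omega_\ttt}$.

\begin{lemma}\label{lem:complete}
The graph $H$ has no loops, and every $f_\omega$ is proper. If $s_\sss$ and $s_\ttt$ are
connected, then $\opt_H(f_\sss\reco f_\ttt)=1$.
\end{lemma}

\begin{proof}
If $f_\omega(x)=f_\omega(x')$, then $(\sigma_\omega(x),\sigma_\omega(x'))$ is a
collision. Honest answers for $\omega$ give equal replies on every common view, so
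$\Gamma$ vanishes on this pair. Thus $W(x,x')=0$. This includes the case $x=x'$.

A path $s^0,s^1,s^2,\dots$ of satisfying assignments gives the witnesses
$(s^0,s^0),(s^0,s^1),(s^1,s^1),\dots$. It therefore suffices to join $f_\omega$ to
$f_{\omega'}$ when $\omega$ and $\omega'$ share a component, say the first. Then
$f_\omega(x)$ and $f_{\omega'}(x)$ have the same first coordinate. Let $V_i$ be the set of
vertices where it equals $i$. For $i=1,\dots,M$ in turn, do the following, one vertex at a
time. First move each vertex of $V_i$ from its color $(i,i',i'')$ to a spare color indexed
by $(i',i'')$. Then move each $x\in V_i$ to $f_{\omega'}(x)$. At every moment, each color
class is contained in a class of $f_\omega$ or in a class of $f_{\omega'}$. So all these
colorings are proper.
\end{proof}

\subsection{Analysis of a Single Color Class}

Fix a function $S\colon V(H)\to[0,1]$. For independent uniform vertices $x,x'$, put
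\[ m(S)=K\,\E S(x),\qquad \cost(S)=K^2\,\E\bigl[S(x)S(x')W(x,x')\bigr]. \]
We attach to $S$ the following objects, each of which depends on $S$ alone.
\begin{itemize}
\item For $c\in[M]^3$, let $X_c$ be the set of vertices that hold a label of color $c$, and
let $m_c=K\,\E[S(x)\iv{x\in X_c}]$. Let $c_S$ maximize $m_c$.
\item Let $\phi(\sigma)=\E[S(x)\mid x\text{ holds }\sigma\text{ and }c_x(\sigma)=c_S]$, and
define $P_w$ from $\phi$ as in \eqref{eq:form}.
\item The \emph{excess} of $S$ is $\exc(S)=\E_{w\sim\cD}(\max_rP_w(r)-\theta)_+$.
\item The table $b$ maps $w$ to a reply maximizing $P_w$ if the maximum exceeds $\theta$,
and to $\bot$ otherwise.
\item The measure $\nu_S$ on witnesses is
$\nu_S(\omega)=\Pr_{\cD^*}[b(w)\ne\bot\text{ and }\dec_b(w,j)=\omega]$. Its total mass
$|\nu_S|$ is at most $1$.
\end{itemize}
Let $n(x)$ be the number of labels of color $c_S$ held by $x$. Then
$\mu\sum_\sigma\phi(\sigma)=K\,\E[S(x)n(x)]$. Since $\iv{n\ge1}\le n\le1+\binom n2$,
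Observation~\ref{obs} gives
\begin{equation}\label{eq:mass}
m_{c_S}\le\mu\sum_\sigma\phi(\sigma)\le m(S)+1.
\end{equation}

We first check that honest classes decode correctly.

\begin{lemma}\label{lem:honest}
If $S$ is the indicator of $f_\omega^{-1}(c)$ for some $c\in[M]^3$, then $\nu_S$ is the
unit mass at $\omega$. If $S\equiv0$, then $\nu_S=0$.
\end{lemma}

\begin{proof}
In the first case, $m_c=1$ and $m_{c'}\le R^2/M<1$ for $c'\ne c$, so $c_S=c$. Suppose that
$x$ holds $\sigma=(u,j,a)$. If $a=a_\omega(u)$, then $\sigma=\sigma_\omega(x)$, so
$\phi(\sigma)=1$. Otherwise $\sigma\ne\sigma_\omega(x)$, so $\phi(\sigma)\le1/M$ by
Observation~\ref{obs}. Thus $P_w(b_\omega(w))\ge1$, while $P_w(r)\le R/M$ for every other
reply $r$. Hence $b=b_\omega$, and Lemma~\ref{lem:decode} applies. In the second case,
$b\equiv\bot$.
\end{proof}

\subsubsection{Cost versus Excess}

\begin{lemma}\label{lem:elem}
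If $a_1,a_2,\ldots\ge0$ have sum at most $m$, then
$m^2-\sum_ia_i^2\ge2\theta\bigl(m-\theta-(\max_ia_i-\theta)_+\bigr)$.
\end{lemma}

\begin{proof}
Let $B=\max\{\theta,\max_ia_i\}$, so that the right side is $2\theta(m-B)$. We may assume
$m>B$. Raise the largest $a_i$ to $B$, taking mass from the unused part of $m$ or from the
other entries. This does not decrease $\sum_ia_i^2$. Hence $\sum_ia_i^2\le B^2+(m-B)^2$,
and the left side is at least $2B(m-B)$.
\end{proof}

\begin{lemma}\label{lem:cost}
For every $S$, we have $\cost(S)\ge2\theta\bigl(m(S)-\theta-\exc(S)\bigr)-O(M^{-1/3})$.
\end{lemma}

\begin{proof}
Write $m=m(S)$ and $m_*=m_{c_S}$. Let $C_0$ be the contribution to $\cost(S)$ of the pairs
without a collision. Let $C_1$ be the contribution of the pairs that have exactly one
collision, whose color is $c_S$. Then $\cost(S)\ge C_0+C_1$.

Each vertex collides with at most an $R^2/K$-fraction of the vertices, so
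$C_0\ge m(m-R^2)$. If $m\ge R^2+2$, this is at least $2m$ and we are done. So assume
$m\le R^2+2=O(1)$.

A pair with a collision lies in $X_c\times X_c$ for some $c$. Hence
$C_0\ge m^2-\sum_cm_c^2$. Since $\sum_cm_c\le Rm$, the colors with $m_c<M^{-1/3}$
contribute $O(M^{-1/3})$ to $\sum_cm_c^2$. The other colors form a set $I$ of size
$O(M^{1/3})$. By inclusion--exclusion and Observation~\ref{obs},
\[ \sum_{c\in I}m_c\le m+|I|^2R^2/M=m+O(M^{-1/3}). \]
Lemma~\ref{lem:elem}, applied to $(m_c)_{c\in I}$, now gives
\begin{equation}\label{eq:C0}
C_0\ge2\theta\bigl(m-\theta-(m_*-\theta)_+\bigr)-O(M^{-1/3}).
\end{equation}

Next fix labels $\sigma,\sigma'$. The event that $x$ holds $\sigma$, $x'$ holds $\sigma'$,
and both get color $c_S$ has probability $(\mu/K)^2$. Given this event, $S(x)S(x')$ has
mean $\phi(\sigma)\phi(\sigma')$. Given the same event, a second collision has probability
at most $R^2/M$, because in every other pair of held labels at least one third coordinate
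is still uniform and independent of the other. By \eqref{eq:form},
\[
C_1\ge\mu^2\sum_{\sigma,\sigma'}\Gamma(\sigma,\sigma')
\Bigl(\phi(\sigma)\phi(\sigma')-\frac{R^2}M\Bigr)
\ge\E_w\Bigl[\Bigl(\sum_rP_w(r)\Bigr)^2-\sum_rP_w(r)^2\Bigr]-\frac{R^4}M.
\]
By \eqref{eq:mass}, $\E_w\sum_rP_w(r)=\mu\sum_\sigma\phi(\sigma)\ge m_*$. Applying
Lemma~\ref{lem:elem} for each $w$, we get $C_1\ge2\theta(m_*-\theta-\exc(S))-R^4/M$. As
$C_1\ge0$, it follows that
\[ C_1\ge2\theta\bigl((m_*-\theta)_+-\exc(S)\bigr)-R^4/M. \]
Adding this to \eqref{eq:C0} proves the lemma.
\end{proof}

\subsubsection{The Line of a Color Class}

We now define the counterpart of the grid line that contains the long piece of a class.
Enlarge the probability space as follows. After drawing $x$, add to each block $\tau$ an
independent view $w_\tau$ of $u_\tau$, conditioned on its $j_\tau$th coordinate being $*$.
Then $(u_\tau,w_\tau,j_\tau)$ has distribution $\cD^*$. Given $h$, the enlarged blocks and
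the values of $\pi_1,\pi_2$ are still independent. The same enlarged space serves for all
$S$.

For a tag $\tau$ and a witness $\omega$, let $L(S,\tau,\omega)$ be the event that
$a=a^b(u_\tau,w_\tau)$ is defined and
\[
\dec_b(w_\tau,j_\tau)=\omega,\qquad
\tg(u_\tau,j_\tau,a)=h(\omega)=\tau,\qquad
c_x(u_\tau,j_\tau,a)=c_S.
\]
The \emph{line} $L(S)$ is the union of these events over all $\tau$ and $\omega$. The next
lemma says that the line is small and yet contains much of $S$.

\begin{lemma}\label{lem:line}
The following hold for every $S$.
\begin{enumerate}
\item[\textup{(a)}] Given $h$, the event $L(S,\tau,\omega)$ depends only on
$\pi_1(\tau_1)$, $\pi_2(\tau_2)$, and block $\tau$. Its conditional probability is at most
$\nu_S(\omega)\iv{h(\omega)=\tau}/K$.
\item[\textup{(b)}] $K\,\E\bigl[S(x)\iv{L(S)}\bigr]\ge\exc(S)+\theta|\nu_S|-\eta\,(m(S)+9)$.
\end{enumerate}
\end{lemma}

\begin{proof}
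(a) The first claim is clear from the definition. The hash $h$ belongs to the erased atom
of $u_\tau$, so it is independent of $(w_\tau,j_\tau)$. Given $h$, the probability that
$b(w_\tau)\ne\bot$ and $\dec_b(w_\tau,j_\tau)=\omega$ is therefore exactly
$\nu_S(\omega)$. Given $(u_\tau,w_\tau,j_\tau)$, the color of a held label is uniform,
which gives the factor $1/K$.

(b) Write $\bar\phi(u,a)=\E_j\phi(u,j,a)$. By the definition of $b$, and then by
\eqref{eq:density} and \eqref{eq:sample},
\[
\E_\cD\sum_{a:\,a|_w=b(w)}\bar\phi(u,a)
=\exc(S)+\theta\Pr_\cD[b(w)\ne\bot]
\ge\exc(S)+\theta|\nu_S|-\eta.
\]
We modify the left side in four steps. Terms with an undefined answer count as zero.
\begin{enumerate}
\item Discard the unpopular answers. This loses at most
$\eta\,\E_u\sum_a\bar\phi(u,a)\le\eta(m(S)+1)$, by \eqref{eq:mass}.
\item Keep only the answer $a^b(u,w)$. The loss is at most the expected number of pairs of
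popular answers with equal replies. By \eqref{eq:smooth} and \eqref{eq:list}, this is at
most $\binom{2/\eta}2\cdot2\beta\le4\eta$.
\item Replace $\E_\cD\bar\phi(u,a^b(u,w))$ by $\E_{\cD^*}\phi(u,j,a^b(u,w))$. Use
\eqref{eq:density}, and apply \eqref{eq:sample} with $\gamma_j=\phi(u,j,a)$ for each
$a\in\Lambda(u)$. The loss is at most $2\zeta/\eta\le\eta$.
\item Discard the outcomes with $\tg(u,j,a^b(u,w))\ne h_j(\dec_b(w,j))$. This loses at most
$\eta$, by Lemma~\ref{lem:decode}.
\end{enumerate}
Writing $\sigma=(u,j,a^b(u,w))$, we have shown that
\[
\E_{\cD^*}\bigl[\phi(\sigma)\,\iv{\tg(\sigma)=h_j(\dec_b(w,j))}\bigr]
\ge\exc(S)+\theta|\nu_S|-\eta\,(m(S)+8).
\]
The left side equals $K\sum_{\tau,\omega}\E[S(x)\iv{L(S,\tau,\omega)}]$. To see this, let
$\tau=\tg(\sigma)$ and condition on $(u_\tau,w_\tau,j_\tau)=(u,w,j)$. Then $x$ is a uniform
vertex holding $\sigma$, so $K\,S(x)\iv{c_x(\sigma)=c_S}$ has conditional mean
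$\phi(\sigma)$.

Finally, if two of the events $L(S,\tau,\omega)$ occur, they belong to different tags, and
they give two distinct held labels of color $c_S$. By Observation~\ref{obs}, passing from
the sum of the indicators to their union loses at most $R^2/M\le\eta$.
\end{proof}

\subsection{Putting Them Together: Proof of Lemma~\ref{lem:main}}\label{sec:together}

Assume that $s_\sss$ and $s_\ttt$ are not connected. Let $\Omega_A$ be the set of witnesses
whose components are connected to $s_\sss$, and let $\Omega_B$ be the set of all other
witnesses. A member of $\Omega_A$ and a member of $\Omega_B$ differ in both components. For
a fractional $k$-coloring $\mathbf S$, put
\[
\nu=\frac1K\sum_{\alpha\in[k]}\nu_{S_\alpha},\qquad
\xi_A=\nu(\Omega_A),\qquad\xi_B=\nu(\Omega_B).
\]
Note that $\xi_A+\xi_B\le k/K\le2$ and $\sum_\alpha m(S_\alpha)=K$.

\begin{lemma}\label{lem:cover}
If $\xi_A\le1$, then
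$\displaystyle\frac1K\sum_\alpha\exc(S_\alpha)
\le\frac19-\Bigl(\xi_A-\frac13\Bigr)\Bigl(\xi_B-\frac13\Bigr)+20\eta$.
\end{lemma}

\begin{proof}
Let $A_\tau$ be the union of the events $L(S_\alpha,\tau,\omega)$ over $\alpha\in[k]$ and
$\omega\in\Omega_A$, and let $A=\bigcup_\tau A_\tau$. Define $B_\tau$ and $B$ from
$\Omega_B$ in the same way. Since $\sum_\alpha S_\alpha=1$, Lemma~\ref{lem:line}(b) gives
\begin{equation}\label{eq:lower}
\Pr[A\cup B]\ge\sum_\alpha\E\bigl[S_\alpha(x)\iv{L(S_\alpha)}\bigr]
\ge\frac1K\sum_\alpha\exc(S_\alpha)+\theta(\xi_A+\xi_B)-19\eta.
\end{equation}

For an upper bound, condition on $h$. By Lemma~\ref{lem:line}(a), the probability of
$A_\tau$ is at most $p_\tau:=\nu\{\omega\in\Omega_A:h(\omega)=\tau\}$, and that of $B_\tau$
is at most $p'_\tau:=\nu\{\omega\in\Omega_B:h(\omega)=\tau\}$. These numbers sum to $\xi_A$
and $\xi_B$, respectively. In particular, $p:=\Pr[A\mid h]\le\xi_A$.

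By the same lemma, $B_{\tau'}$ is independent of $\bigcup_{\tau\not\sim\tau'}A_\tau$ given
$h$. This union is contained in $A$ and has probability at least
$p-\sum_{\tau\sim\tau'}p_\tau$. Therefore
\[
\Pr[A\cup B\mid h]\le p+\sum_{\tau'}\Pr[B_{\tau'}\setminus A\mid h]
\le p+\xi_B(1-p)+\Delta_h,
\qquad\Delta_h:=\sum_{(\tau,\tau'):\,\tau\sim\tau'}p_\tau p'_{\tau'}.
\]
If $\xi_B\le1$, the right side is nondecreasing in $p$, so
\[ \Pr[A\cup B\mid h]\le\xi_A+\xi_B-\xi_A\xi_B+\Delta_h. \]
If $\xi_B>1$, this inequality holds as well, because its right side is at least $1$. By
\eqref{eq:hash}, $\E_h\Delta_h\le\eta\,\xi_A\xi_B\le\eta$. Together with \eqref{eq:lower},
this gives
\[
\frac1K\sum_\alpha\exc(S_\alpha)\le\frac{\xi_A+\xi_B}3-\xi_A\xi_B+20\eta,
\]
which is the claimed bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:complete}, only the disconnected case remains. Consider a fractional
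reconfiguration sequence from $f_\sss$ to $f_\ttt$. By Lemma~\ref{lem:honest}, $\xi_A$ is
$1$ at the start and $0$ at the end. A step changes at most two of the measures
$\nu_{S_\alpha}$, so it changes $\xi_A$ by at most $2/K$. Hence some member $\mathbf S$ has
$|\xi_A-\frac13|\le2/K$. For this member, Lemmas~\ref{lem:cost} and~\ref{lem:cover} give
\[
\frac1K\sum_\alpha\cost(S_\alpha)
\ge\frac43\Bigl(1-\frac23\cdot\frac kK-\frac19-20\eta\Bigr)-o(1)
=\frac8{27}-\frac{80}3\eta-o(1).
\]
Taking into account the rounding of the weights and \eqref{eq:total}, we obtain for large $k$
\[
\mono_H(\mathbf S)\ge\frac{K^{-2}\sum_\alpha\cost(S_\alpha)-k^{-2}}{1+R^2/K}
\ge\Bigl(\frac8{27}-27\eta\Bigr)\frac1k.\qedhere
\]
\end{proof}

\subsection{Decoding a Table: Proof of Lemma~\ref{lem:decode}}\label{sec:decode}

Fix a table $b$. Given $u$, draw a random answer $\lambda$, independently of everything
else, which equals each popular answer with probability $\eta/2$ and is undefined otherwise.
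This is possible by \eqref{eq:list}. An event such as $\lambda|_w=r$ includes the condition
that $\lambda$ is defined. Let $\Acc$ be the event $\lambda|_w=b(w)$. For the first claim of
the lemma, it suffices to construct $\dec_b$ with
\begin{equation}\label{eq:goal}
\Pr_{\cD^*}\bigl[\Acc\text{ and }\tg(u,j,\lambda)\ne h_j(\dec_b(w,j))\bigr]\le\eta^2/2.
\end{equation}

For a view $w$, put
\[ p_w(r)=\Pr_\cD[\lambda|_w=r\mid w],\qquad\Phi(w)=\sum_rp_w(r)^2\in[0,1], \]
where $r$ ranges over replies. We let all such probabilities be zero at $r=\bot$. By
\eqref{eq:density}, the law of $u$ given $(w,j)$ under $\cD^*$ is its law given $w$ under
$\cD$. From now on, $(u,w,j)$ is drawn from $\cD^*$.

\paragraph{Step 1: The erased atom hardly affects the reply.}
Put $p_{w,j,e}(r)=\Pr[\lambda|_w=r\mid w,j,\ e_j=e]$. Given $w$, the atoms $e_1,\dots,e_t$
are independent. For a function $g$ of independent variables, orthogonality gives
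$\sum_j\operatorname{Var}(\E[g\mid e_j])\le\operatorname{Var}(g)$. Apply this to
$g(u)=\Pr[\lambda|_w=r\mid u,w]$, whose variance is at most $p_w(r)$, and sum over $r$. By
\eqref{eq:density},
\begin{equation}\label{eq:inf}
\E\sum_r\bigl(p_{w,j,e_j}(r)-p_w(r)\bigr)^2\le\frac1{\beta t}=\zeta^2.
\end{equation}
Let $\mathcal B\subseteq\cE$ be any set of atoms determined by $(w,j)$. As $e_j$ is uniform
given $(w,j)$, the bound \eqref{eq:inf} and the Cauchy--Schwarz inequality imply
\begin{equation}\label{eq:mix}
\Bigl|\Pr[\Acc\text{ and }e_j\in\mathcal B]
-\E\Bigl[p_w(b(w))\frac{|\mathcal B|}{|\cE|}\Bigr]\Bigr|\le\zeta.
\end{equation}

\paragraph{Step 2: The reply nearly determines an assignment.}
Let $y$ be a uniformly random variable of $e_j$. Let $w^y$ be the view obtained from $w$ by
putting $y$ in coordinate $j$. Relative to the law of a view under $\cD$, the density of $w$
is its number of $*$-coordinates divided by $\beta t$. The density of $w^y$ is its number of
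variable coordinates divided by $\beta t$. So \eqref{eq:sample} gives
\begin{equation}\label{eq:close}
|\E\Phi(w)-\E\Phi(w^y)|\le2\zeta.
\end{equation}
For $i\in\{0,1\}$, put $p^i(r)=\Pr[\lambda|_w=r\text{ and }\lambda_j(y)=i\mid w,j,y]$. Then
\[ \Phi(w^y)=\sum_r\bigl(p^0(r)^2+p^1(r)^2\bigr). \]
The sum $p^0(r)+p^1(r)$ is the conditional mean of $p_{w,j,e_j}(r)$ given $(w,j,y)$, and its
own conditional mean given $(w,j)$ is $p_w(r)$. By Jensen's inequality and \eqref{eq:inf},
\[ \E\sum_r\bigl(p^0(r)+p^1(r)\bigr)^2\le\E\Phi(w)+\zeta^2. \]
Subtracting $\E\Phi(w^y)$ and using \eqref{eq:close}, we find
$2\,\E\sum_rp^0(r)p^1(r)\le2\zeta+\zeta^2\le3\zeta$.

Define an assignment $F=F_{w,j}$ by letting $F(y)$ be the bit $i$ that maximizes
$p^i(b(w))$. Variables that occur in no atom are set to $0$. Then
\[
\Pr[\Acc\text{ and }\lambda_j(y)\ne F(y)]=\E\min_ip^i(b(w))
\le\Bigl(\E\sum_rp^0(r)p^1(r)\Bigr)^{1/2}\le2\sqrt\zeta.
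\]
Since an atom has at most $q$ variables,
\begin{equation}\label{eq:agree}
\Pr[\Acc\text{ and $\lambda_j$ is not a restriction of $F$}]\le2q\sqrt\zeta.
\end{equation}

\paragraph{Step 3: Rounding the assignment to a witness.}
Let $\dec_b(w,j)$ be a witness whose encoding is nearest to $F|_X$, and let
$\delta=\delta(w,j)$ be the distance between them.

First let $\mathcal B$ be the set of atoms whose constraint is violated by $F$. By
Theorem~\ref{thm:pcpp}, its density is at least $\rho\delta$. If $e_j\in\mathcal B$, then
$\lambda_j$ is not a restriction of $F$, because $\lambda_j$ satisfies $\psi_j$. So
\eqref{eq:mix} and \eqref{eq:agree} give
\[ \E[p_w(b(w))\,\delta]\le(2q\sqrt\zeta+\zeta)/\rho. \]

Next let $\mathcal B$ be the set of atoms $(\psi,h)$ with $h(F)\ne h(\dec_b(w,j))$. By a
union bound, its density is at most $2d\delta$. The event in \eqref{eq:goal} implies that
$e_j\in\mathcal B$ or that $\lambda_j$ is not a restriction of $F$. By \eqref{eq:mix} and
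\eqref{eq:agree}, its probability is at most
\[ 2q\sqrt\zeta+\zeta+\frac{2d}\rho\bigl(2q\sqrt\zeta+\zeta\bigr). \]
This tends to $0$ as $t\to\infty$ with $\eta$ and $d$ fixed, which proves \eqref{eq:goal}.

Finally, let $b=b_\omega$. By \eqref{eq:smooth} and $2\beta<\eta$, the only popular answer to
$u$ is $a_\omega(u)$. So $p^i(b(w))$ is $\eta/2$ for $i=F_\omega(y)$ and $0$ for the other
bit. Every variable of $X$ occurs in an atom. Hence $F|_X$ is the encoding of $\omega$, and
$\dec_b(w,j)=\omega$. \qed

%======================================================================
\section{Deterministic $\bigl(1-\frac{8/27+o(1)}{k}\bigr)$-factor Approximation
Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:alg}
There is an absolute constant $C$ such that for every fixed $k\ge2$, a deterministic
polynomial-time algorithm, given a multigraph $G$ and any $k$-colorings $f_\sss,f_\ttt$,
outputs a reconfiguration sequence $\cF$ from $f_\sss$ to $f_\ttt$ with
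\[
\val_G(\cF)\ge\Bigl(1-\frac8{27k}-\frac C{k^{6/5}}\Bigr)
\cdot\min\{\val_G(f_\sss),\val_G(f_\ttt)\}.
\]
\end{theorem}

The minimum on the right is an upper bound on $\opt_G(f_\sss\reco f_\ttt)$, so this is an
approximation guarantee.

\subsection{Outline of the Proof of Theorem~\ref{thm:alg}}

In Sections~\ref{sec:moves} and~\ref{sec:schedule}, a graph has nonnegative edge weights of
total at most $1$, and $\mono(f)$ is the weight of the monochromatic edges. The \emph{cost}
of a sequence is the largest value of $\mono$ along it. Let $\barr_k(f,g)$ be the least cost
of a reconfiguration sequence from $f$ to $g$ that uses $k$ colors. All constants in
$O(\cdot)$ are absolute.

Section~\ref{sec:moves} shows that moving a set, renaming colors, and borrowing extra colors
are all cheap. Section~\ref{sec:schedule} bounds $\barr_k(f,g)$ by the random schedule.
Section~\ref{sec:alg-together} turns this bound into an algorithm.

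\subsection{Set Moves and Extra Colors}\label{sec:moves}

A \emph{set move} takes a set $U$ of vertices that have a common color and gives all of them
another common color.

\begin{lemma}\label{lem:move}
If a set move turns $f$ into $f'$, then recoloring $U$ in a suitable order gives a sequence
of cost $\max\{\mono(f),\mono(f')\}$. The order can be found in polynomial time.
\end{lemma}

\begin{proof}
For $v\in U$, let $\delta_v$ be the change, caused by recoloring $v$, in the monochromatic
weight between $v$ and $V\setminus U$. All edges inside $U$ are monochromatic under both $f$
and $f'$. So after $U'\subseteq U$ has been recolored, the monochromatic weight is at most
$\mono(f)+\sum_{v\in U'}\delta_v$, with equality for $U'=U$. Recolor in increasing order of
$\delta_v$. The partial sums then form a convex sequence, whose maximum is attained at an
end.
\end{proof}

\begin{lemma}\label{lem:rename}
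For every permutation $\pi$ of $[k]$, we have
$\barr_k(f,\pi\circ f)\le\mono(f)+1/\binom k2$.
\end{lemma}

\begin{proof}
Some two classes of $f$ are joined by weight at most $1/\binom k2$. Merge them by a set move,
which frees a color. Moving a class to the free color does not change $\mono$. Such moves
produce every injective naming of the $k-1$ classes, since the transpositions through one
fixed element generate the symmetric group. Produce the naming required by $\pi$, and undo the
merge. Lemma~\ref{lem:move} implements all these moves.
\end{proof}

\begin{lemma}\label{lem:spare}
For $k$-colorings $f,g$ and an integer $1\le s\le k/12$, we have
$\barr_k(f,g)\le\barr_{k+s}(f,g)+O(s/k^2)$.
\end{lemma}

\begin{proof}
Let $f=f_0,f_1,\dots,f_T=g$, with $T\ge1$, be an optimal sequence with $k+s$ colors. The
\emph{weight} of a pair of colors in $f_i$ is the weight of the edges between their classes.
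We choose matchings $N_0,\dots,N_{T+1}$ on $[k+s]$, each with $s$ pairs.

Let $N_0=N_{T+1}=\{\{\alpha,k+\alpha\}:\alpha\in[s]\}$. These pairs have weight $0$ in $f$
and in $g$. For $1\le i\le T$, pick the pairs of $N_i$ greedily, avoiding the colors used by
$N_0$ and $N_{i-1}$. At least $k/2$ colors are always available. By averaging, each pair can
be chosen so that its weights in $f_{i-1}$ and $f_i$ sum to $O(k^{-2})$.

We maintain a $k$-coloring of the form $\pi\circ f_i$, where the fibers of
$\pi\colon[k+s]\to[k]$ with more than one element are the pairs of a matching. Initially the
matching is $N_0$ and $\pi\circ f_0=f$. For $i=1,\dots,T+1$, do the following.
\begin{enumerate}
\item Merge the pairs of $N_i$ by set moves. This frees $s$ colors.
\item Split the pairs of $N_{i-1}$ by set moves to the freed colors.
\item If $i\le T$, pass from $\pi\circ f_{i-1}$ to $\pi\circ f_i$.
\end{enumerate}
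At most $2s$ pairs are merged at any time, each of weight $O(k^{-2})$. By
Lemma~\ref{lem:move}, the cost is at most $\barr_{k+s}(f,g)+O(s/k^2)$. We end at
$\pi\circ g$, where $\pi$ is injective on $[k]$. Lemma~\ref{lem:rename} leads from there to
$g$.
\end{proof}

\subsection{The Random Schedule}\label{sec:schedule}

\begin{proposition}\label{prp:barrier}
Let $f,g$ be $k$-colorings with $\gamma:=\max\{\mono(f),\mono(g)\}\le\frac1k$. Then
\[ \barr_k(f,g)\le\gamma+\frac8{27k}+O(k^{-6/5}). \]
\end{proposition}

\begin{proof}
We may assume that $k$ is large. By Lemma~\ref{lem:rename}, we may replace $f$ by
$\pi\circ f$ for any permutation $\pi$. Averaging over $\pi$, we may thus assume that
\begin{equation}\label{eq:cross}
\sum_{uv\in E}\mathrm{weight}(uv)\bigl(\iv{g(u)=f(v)}+\iv{g(v)=f(u)}\bigr)\le\frac2k.
\end{equation}
The \emph{colors of an edge} $uv$ are $f(u),g(u),f(v),g(v)$. Call the edge \emph{relevant} if
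$\{f(u),g(u)\}$ meets $\{f(v),g(v)\}$. Relevant edges have at most three distinct colors and
total weight at most $4/k$. Let $d_\alpha$ be the weight of the relevant edges that have
$\alpha$ among their colors. Then $\sum_\alpha d_\alpha\le12/k$.

\paragraph{Parking the heavy colors.}
Call $\alpha$ \emph{heavy} if $d_\alpha>k^{-3/2}$. There are at most $12\sqrt k$ heavy
colors. Let $U$ be the set of vertices $v$ for which $f(v)$ or $g(v)$ is heavy. Partition $U$
into at most $24\sqrt k$ sets, each inside a class of $f$ or a class of $g$. The edges inside
these sets weigh at most $2/k$ in total. Splitting each set at random into
$\lceil k^{1/4}\rceil$ parts, we see that $U$ has a partition into $O(k^{3/4})$ parts whose
inner edges weigh at most $2k^{-5/4}$.

Give each part its own extra color. Our sequence first moves $U$ to these colors, then
recolors $V\setminus U$ from $f$ to $g$, and finally moves $U$ to $g$. The first and last
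stages cost at most $\gamma+2k^{-5/4}$. In the middle stage, the edges that meet $U$
contribute at most $2k^{-5/4}$. By Lemma~\ref{lem:spare}, removing the extra colors adds
$O(k^{-5/4})$. It remains to recolor the subgraph $G'$ induced by $V\setminus U$ at cost
$\gamma+\frac8{27k}+O(k^{-6/5})$.

\paragraph{The schedule.}
Draw independent uniform times $t_\alpha\in[k]$ for all $\alpha\in[k]$. In phase
$j=1,\dots,k$, switch from $f(v)$ to $g(v)$, in any order, all vertices $v$ of $G'$ with
$\max\{t_{f(v)},t_{g(v)}\}=j$. Only relevant edges are ever monochromatic. Let $Y_j$ be the
weight of the relevant edges of $G'$ that are monochromatic at the end of phase $j$ or have a
color $\alpha$ with $t_\alpha=j$. Throughout phase $j$, the monochromatic weight in $G'$ is at
most $Y_j$.

Put $x=j/k$. We claim that an edge $uv$ is monochromatic at the end of phase $j$ with
probability at most
\begin{equation}\label{eq:edge}
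(1-x^2)\iv{f(u)=f(v)}+x^2\iv{g(u)=g(v)}
+x^2(1-x)\bigl(\iv{g(u)=f(v)}+\iv{g(v)=f(u)}\bigr).
\end{equation}
Call $v$ \emph{static} if $f(v)=g(v)$. A vertex that is not static has been switched with
probability exactly $x^2$.
\begin{description}
\item[(Case 1)] Both endpoints are static. If the edge is monochromatic, the first two terms
of \eqref{eq:edge} sum to $1$.
\item[(Case 2)] Exactly one endpoint, say $u$, is static. The edge is monochromatic only if
$v$ is unswitched and $f(u)=f(v)$, or $v$ is switched and $g(u)=g(v)$. The first two terms
cover these events.
\item[(Case 3)] Neither endpoint is static. The first two terms cover the outcomes in which
neither or both have been switched. If only $u$ has been switched, a conflict requires
$g(u)=f(v)$. It then requires $t_{f(u)}\le j$, $t_{g(u)}\le j$, and $t_{g(v)}>j$. This has
probability $x^2(1-x)$ or $0$. The remaining outcome is symmetric.
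\end{description}
This proves the claim. Since $x^2(1-x)\le\frac4{27}$, the bounds \eqref{eq:cross} and
\eqref{eq:edge} give
\[ \E Y_j\le\gamma+\frac8{27k}+\frac{12}{k^2}. \]

\paragraph{Concentration.}
Changing $t_\alpha$ changes $Y_j$ by at most $d_\alpha$, and not at all if $\alpha$ is heavy.
The sum of $d_\alpha^2$ over the colors that are not heavy is at most $12k^{-5/2}$. By
Theorem~\ref{thm:mcd},
\[ \Pr\bigl[Y_j\ge\E Y_j+k^{-6/5}\bigr]\le\exp(-k^{1/10}/6)<\tfrac1k \]
for large $k$. Hence some choice of the times is good for all $k$ phases.
\end{proof}

\subsection{Putting Them Together: Proof of Theorem~\ref{thm:alg}}\label{sec:alg-together}

\begin{framed}
\noindent\textbf{Algorithm.}
\begin{enumerate}
\item Starting from $f_\sss$, recolor single vertices as long as this increases the value.
Call the result $f$. Obtain $g$ from $f_\ttt$ in the same way.
\item Contract each nonempty \emph{cell} $f^{-1}(\alpha)\cap g^{-1}(\alpha')$ to one vertex.
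Delete the loops, and give each remaining edge weight $1/|E|$.
\item Find a shortest sequence of least cost from $f$ to $g$ in the contracted graph, by
searching through its at most $k^{k^2}$ colorings.
\item Carry out each step of this sequence in $G$ by Lemma~\ref{lem:move}. Output the
resulting sequence $f_\sss\reco f\reco g\reco f_\ttt$.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The running time is $2^{O(k^2\log k)}$ times a fixed polynomial in the input size. Let
$v_0=\min\{\val_G(f_\sss),\val_G(f_\ttt)\}$ and $v_1=\min\{\val_G(f),\val_G(g)\}$. All
colorings in Step~1 have value at least $v_0$. When Step~1 stops, at most a
$\frac1k$-fraction of the edges at each vertex is monochromatic. Hence
$v_1\ge\max\{v_0,1-\frac1k\}$.

For colorings that are constant on cells, $\mono_G$ exceeds the monochromatic weight in the
contracted graph by a fixed amount, namely the fraction of deleted edges. Recoloring a cell is
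a set move. By Proposition~\ref{prp:barrier} and Lemma~\ref{lem:move}, every coloring between
$f$ and $g$ therefore has value at least
\[
v_1-\frac8{27k}-O(k^{-6/5})\ge\Bigl(1-\frac8{27k}-O(k^{-6/5})\Bigr)v_1,
\]
where we used $v_1\ge1-\frac1k$. The theorem follows since $v_1\ge v_0$.
\end{proof}

\subsection{A Simple $\bigl(1-\frac1k-\eps\bigr)$-factor Approximation for Every
$k$}\label{sec:simple}

Theorem~\ref{thm:alg} says little when $k$ is small. In that range one can keep the route of
\cite{HO25a} through a random coloring, with the split by degree used there and in
\cite{GKMRW}. The gain comes from estimating each intermediate coloring separately, instead of
counting the edges that stay bichromatic throughout.

\begin{proposition}\label{prp:simple}
For every $k\ge2$ and $\eps>0$, \MMk on simple graphs can be approximated within a factor of
$1-\frac1k-\eps$ in deterministic polynomial time.
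\end{proposition}

\begin{proof}
Let $m=|E|$ and $\delta=\eps/6$. If $m$ is bounded in terms of $\eps$, solve the instance
exactly, ignoring isolated vertices. Otherwise compute $f$, $g$, and $v_1\ge\frac12$ as above.
Call a vertex \emph{high} if its degree exceeds $m^{2/3}$, and \emph{low} otherwise. As $G$ is
simple, at most $2m^{2/3}$ edges join two high vertices.

Let $F$ be a $4$-wise independent uniform $k$-coloring of the low vertices, drawn from a
sample space of polynomial size. Using fixed orders, move the low vertices from $f$ to $F$,
then the high vertices from $f$ to $g$, and then the low vertices from $F$ to $g$.

Fix a position in this sequence, and let $Z$ count the bichromatic edges with a low endpoint.
An edge with an endpoint currently colored by $F$ is bichromatic with probability
$1-\frac1k$. The other edges with a low endpoint are all colored by $f$ or all colored by $g$.
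So $\E Z\ge(1-\frac1k)v_1m-2m^{2/3}$. Two edges with no common low endpoint behave
independently, so $\operatorname{Var}Z\le\sum_{v\text{ low}}\deg(v)^2\le2m^{5/3}$.

The recolored vertices have total degree at most $4m$, counted with multiplicity. So there are
at most $1+4/\delta$ fixed positions such that every coloring of the sequence differs from the
coloring at one of them on vertices of total degree at most $\delta m$. For large $m$,
Chebyshev's inequality shows that some $F$ has $Z\ge\E Z-\delta m$ at all these positions.
Its sequence has value at least $(1-\frac1k)v_1-3\delta\ge(1-\frac1k-\eps)v_1$. We find such an
$F$ by enumerating the sample space.
\end{proof}

%======================================================================
\appendix
\section{Omitted Proof in Section~\ref{sec:hard}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Put $\delta=k^{-2}$. All inner products are taken with respect to uniform probability measures.

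\paragraph{Bounding the degree.}
We use the zig-zag construction \cite{RVW02}. Powers of explicit constant-degree expanders
\cite{HLW06} give, for some $D=k^{O(1)}$ and for every number of vertices, a $D$-regular
multigraph (loops allowed) whose normalized adjacency matrix is within $\delta$ of the averaging
matrix in operator norm.

The vertices of a graph $H_1$ are the half-edges of $H$. The half-edges at $x$ form the
\emph{cloud} of $x$. Let $B$ act as such an expander on each cloud, let $J$ average over each
cloud, and let $P$ exchange the two halves of each edge. Give $H_1$ the adjacency matrix
$D^2BPB$. It is symmetric, integral, and $D^2$-regular, and it joins only clouds of adjacent
vertices.

For a fractional coloring $\mathbf S$ of $H_1$, we have
$\mono_{H_1}(\mathbf S)=\sum_\alpha\langle S_\alpha,BPB\,S_\alpha\rangle$. Its cloud averages
form a fractional coloring of $H$, on which $\mono_H$ equals
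$\sum_\alpha\langle S_\alpha,JPJ\,S_\alpha\rangle$. The two sums differ by at most $2\delta$,
because $\|BPB-JPJ\|\le2\delta$ and $\sum_\alpha\|S_\alpha\|^2\le1$.

\paragraph{Removing parallel edges.}
Choose a prime $p=k^{O(1)}$ with $p\ge\max\{D^2,\delta^{-2}\}$. For $i\in\mathbb F_p$, let $A_i$
be the symmetric $0/1$ matrix on $\mathbb F_p^2$ that joins $(a,b)$ to $(a',b')$ if and only if
$b+b'-aa'=i$. These matrices have disjoint supports and row sums $p$. Two distinct points have
one common neighbor if their first coordinates differ, and none otherwise. Hence $A_i^2$ has only
the eigenvalues $p$ and $0$ on the functions of mean zero. So $A_i/p$ is within
$p^{-1/2}\le\delta$ of the averaging matrix.

Replace each vertex of $H_1$ by a copy of $\mathbb F_p^2$. For each pair of adjacent vertices,
replace the $i$th parallel edge between them by the bipartite graph $A_i$ between their copies.
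The resulting graph $G$ is simple and $D^2p$-regular, and the natural map
$\mathrm{pr}\colon V(G)\to V(H)$ is onto and maps edges to edges.

Let $f$ be a $k$-coloring of $G$, and let $S_\alpha(v)$ be the fraction of the copy of $v$ colored
$\alpha$. In the bipartite graph that replaces an edge $vv'$, the fraction of monochromatic edges
differs from $\sum_\alpha S_\alpha(v)S_\alpha(v')$ by at most
$\delta\sum_\alpha\sqrt{S_\alpha(v)S_\alpha(v')}\le\delta$. The cloud averages of $\mathbf S$ form
$\mathbf S^f$, so the total error is at most $3\delta$.
\end{proof}

%======================================================================
\end{document}
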